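\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\ASreg}{ASreg}
\DeclareMathOperator{\CMreg}{CMreg}
\DeclareMathOperator{\Torreg}{Torreg}

\begin{document}

\title[Depth and Artin--Schelter regularity]
{A short proof of the numerical criterion for Artin--Schelter regularity}
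\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirkman, Won and Zhang proved that a noetherian connected graded algebra
$A$ with a balanced dualizing complex is Artin--Schelter regular exactly
when $\Torreg(\Bbbk)+\CMreg(A)=0$. We give an elementary proof, which
dualizes the minimal resolution of $\Bbbk$ up to the depth of $A$ and
splits off a copy of $\Bbbk$. The dualizing complex is needed neither in
the proof nor in the statement. The same argument answers their question
on weighted regularities and gives their criteria in terms of concavity
and Hilbert series.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}
\label{sec0}

Fix a field $\Bbbk$. The letter $A$ stands for a connected graded
$\Bbbk$-algebra, $\fm$ for the ideal $A_{\geq 1}$, and $\Bbbk$ also for
the bimodule $A/\fm$. Noetherian means left and right noetherian.

The commutative model for this paper is a theorem of Dutta \cite{Du},
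later extended by Martsinkovsky \cite{Ma}. We quote it only as motivation.

\begin{theorem}
\label{thm0.1}
A commutative noetherian local ring is regular if some syzygy of its
residue field has a nonzero free direct summand.
\end{theorem}

The noncommutative graded counterpart of a regular local ring is the
following.

\begin{definition}\cite{AS}
\label{def0.2}
We call $A$ {\it Artin--Schelter regular} ({\it AS regular}) of type
$(d,\bfl)$ if its global dimension and Gelfand--Kirillov dimension are
finite and if, on each side, $A$ has injective dimension $d$ and
$$\Ext^d_A(\Bbbk,A)\cong\Bbbk(\bfl),\qquad
\Ext^i_A(\Bbbk,A)=0\quad\text{for } i\neq d.$$
\end{definition}

Kirkman, Won and Zhang showed that one number detects this property. It
is built from two regularities studied by J{\o}rgensen \cite{Jo} and by
Dong and Wu \cite{DW}.

\begin{definition}\cite{Jo,DW,KWZ1}
\label{def0.3}
For $A$ noetherian and $X$ a complex of graded left $A$-modules, write
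$H^i_{\fm}(X)=\varinjlim_n\Ext^i_A(A/A_{\geq n},X)$ and put
\begin{align*}
\Torreg(X)&=\sup\{j-i\mid \Tor^A_i(\Bbbk,X)_j\neq 0\},\\
\CMreg(X)&=\sup\{j+i\mid H^i_{\fm}(X)_j\neq 0\},\\
\ASreg(A)&=\Torreg(\Bbbk)+\CMreg(A).
\end{align*}
\end{definition}

The equation $\ASreg(A)=0$ includes the assertion that both summands are
finite. Recall also that $\depth A=\inf\{i\mid\Ext^i_A(\Bbbk,A)\neq0\}$.
Our purpose is to give a short proof of the next theorem.

\begin{theorem}
\label{thm0.4}
For every noetherian connected graded algebra $A$, these conditions are
equivalent:
\begin{enumerate}
\item[(a)] $A$ is AS regular,
\item[(b)] $\ASreg(A)=0$,
\item[(c)] $d:=\depth A$ is finite and
$\deg H^d_{\fm}(A)+\deg\Tor^A_d(\Bbbk,\Bbbk)\leq 0$.
\end{enumerate}
\end{theorem}

For algebras with a balanced dualizing complex, the equivalence of (a) and
(b) is \cite[Theorem 0.8]{KWZ1}, from which the other criteria for AS
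regularity in that paper are deduced. The Koszul case goes back to Dong
and Wu \cite[Theorems 4.10 and 5.4]{DW}, and \cite{KWZ1} follows their
route. J{\o}rgensen's two inequalities, local duality and a truncation
argument show that the dualizing complex has finite projective dimension.
A theorem of Dong and Wu then makes $A$ Gorenstein. A second argument, on
the local cohomology of high syzygies, gives finite global dimension, and
a theorem of Zhang \cite{Zh} finishes the proof. The criterion has since
been extended to weighted regularities in \cite{KWZ2}, and to
non-connected algebras by Wu and Yi (see \cite{WY}, whose introduction
also describes their earlier unweighted results). These extensions too
assume a balanced dualizing complex.

None of those tools appears in our proof, which works in the single
cohomological degree $d=\depth A$. For degree reasons, (b) forces the map
\begin{equation}
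\label{E0.4.1}\tag{E0.4.1}
\varepsilon:\Ext^d_A(\Bbbk,A)\longrightarrow\Ext^d_A(\Bbbk,\Bbbk)
\end{equation}
induced by $A\to\Bbbk$ to be injective. This splits a copy of $\Bbbk$ off
a module that visibly has projective dimension $d$, and the homological
conditions in Definition~\ref{def0.2} can then be read off. Apart from
basic facts on minimal resolutions, the proof quotes one result, a theorem
of Stephenson and Zhang, and uses it only to verify the growth condition
in Definition~\ref{def0.2}.

Nonvanishing of $\varepsilon$ says that the $d$th syzygy of $\Bbbk$ has a
nonzero free summand. So our key step, Lemma~\ref{lem2.1}, is a
noncommutative relative of Theorem~\ref{thm0.1}. Further antecedents are
recorded in Remark~\ref{rem5.2}.

Since only one cohomological degree is involved, it does not matter how
that degree is weighted. For $\xi\in\mathbb R$, define $\Torreg_\xi$,
$\CMreg_\xi$ and $\ASreg_\xi$ by replacing $j\mp i$ with $j\mp\xi i$ in
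Definition~\ref{def0.3}.

\begin{corollary}
\label{cor0.5}
A noetherian connected graded algebra $A$ is AS regular if and only if
$\ASreg_\xi(A)=0$ for some $\xi\in\mathbb R$.
\end{corollary}

In \cite[Theorem 0.6]{KWZ2} this is proved when $A$ has a balanced
dualizing complex and either $\xi\leq1$ or $A$ is Cohen--Macaulay. The
same alternative occurs in the main theorems of \cite{WY}. The corollary
answers the question, asked after \cite[Theorem 0.6]{KWZ2}, of whether it
can be removed.

The method also gives the other criteria of \cite{KWZ1}. A graded algebra
map $B\to A$ is {\it finite} if it makes $A$ a finitely generated
$B$-module on both sides. The {\it concavity} $c(A)$ is the infimum of
$-\CMreg(T)$ over all finite maps $T\to A$ with $T$ AS regular, and
$c_-(A)=c(A)+\CMreg(A)$. Here and in Theorem~\ref{thm0.7} the algebra $T$
is noetherian, as it is in \cite[Section 4]{KWZ1}, where these criteria
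are proved.

\begin{theorem}[cf. {\cite[Theorem 0.12]{KWZ1}}]
\label{thm0.6}
Every noetherian connected graded algebra $A$ of finite depth satisfies
$c_-(A)\geq0$, with equality exactly when $A$ is AS regular.
\end{theorem}

We say that $A$ is {\it $s$-Cohen--Macaulay} if $H^i_{\fm}(A)$ is nonzero
precisely for $i=s$. Recall that $A$ is {\it Koszul} when
$\Torreg(\Bbbk)=0$.

\begin{theorem}[{\cite[Theorems 0.3 and 4.6]{KWZ1}}]
\label{thm0.7}
Suppose that a noetherian connected graded $s$-Cohen--Macaulay algebra $A$
receives a finite map from a noetherian Koszul AS regular algebra $T$.
Then $A$ is AS regular if and only if its Hilbert series, as a rational
function, has degree $-s$. In that case $A$ is Koszul.
\end{theorem}

In \cite{KWZ1} the last two theorems rest on a change of rings spectral
sequence and on the formula below. We need neither, but since the formula
is also a main result of that paper, we include a short proof of it.

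\begin{theorem}[cf. {\cite[Theorem 0.7]{KWZ1}}]
\label{thm0.8}
Suppose that $A$ is noetherian connected graded and that $\CMreg(A)$ is
finite. If $X$ is a bounded complex of graded left $A$-modules with
nonzero finitely generated cohomology and finite projective dimension,
then
$$\CMreg(X)=\Torreg(X)+\CMreg(A).$$
\end{theorem}

If $A$ has a balanced dualizing complex, then $\CMreg(A)$ is finite
\cite[Observation 2.3]{Jo}, and hence so is $\depth A$
[Lemma~\ref{lem1.2}]. Thus Theorems~\ref{thm0.6} and \ref{thm0.8} contain
the original statements.

Section~\ref{sec1} collects standard facts, and Section~\ref{sec2} proves
Theorem~\ref{thm0.4} and Corollary~\ref{cor0.5}. A reader who wants only
the main theorem can stop there. Theorems~\ref{thm0.6} and \ref{thm0.7}
are proved in Section~\ref{sec3}, and Theorem~\ref{thm0.8} in
Section~\ref{sec4}. Section~\ref{sec5} gives examples and comments on
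sources.

\section{Preliminaries}
\label{sec1}

From now on all algebras are noetherian and connected graded, hence
locally finite. Modules are graded, and are left modules unless we say
otherwise. The groups $\Hom$ and $\Ext$ carry their usual internal
grading. For a graded vector space $M$ we put $M(a)_j=M_{a+j}$ and
$\deg M=\sup\{j\mid M_j\neq0\}$. If $M$ is locally finite, its Hilbert
series is $h_M(t)=\sum_j(\dim M_j)t^j$.

A finitely generated $A$-module $M$ has a minimal free resolution $F$. Its
terms have finite rank, its differentials are matrices over $\fm$, and
$\Bbbk\otimes_AF_i=\Tor^A_i(\Bbbk,M)$. The left and right global
dimensions of $A$ both equal $\sup\{i\mid\Tor^A_i(\Bbbk,\Bbbk)\neq0\}$.
Set
$$t^A_i=\deg\Tor^A_i(\Bbbk,\Bbbk).$$
In the minimal resolution $F$ of $\Bbbk$ we have $F_0=A$, and the basis
elements of $F_i$ have degrees between $i$ and $t^A_i$. For any module
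$N$, the group $\Ext^i_A(\Bbbk,N)$ is a subquotient of $\Hom_A(F_i,N)$.
Therefore
\begin{equation}
\label{E1.0.1}\tag{E1.0.1}
N=N_{\geq a}\quad\Longrightarrow\quad
\Ext^i_A(\Bbbk,N)\text{ lies in degrees }\geq a-t^A_i .
\end{equation}
We write $(-)^*$ for $\Hom_A(-,A)$.

Here is the one outside result used for Theorem~\ref{thm0.4}.

\begin{theorem}\cite[Theorem 2.4]{StZ}
\label{thm1.1}
A noetherian connected graded algebra of finite global dimension has
finite Gelfand--Kirillov dimension.
\end{theorem}

The next two lemmas are well known; for the second, see
\cite[Proposition 3.1]{StZ} and \cite[Theorem 8.1]{AZ}. We include their
proofs.

\begin{lemma}
\label{lem1.2}
Let $d=\depth A$. Then $H^i_{\fm}(A)=0$ for $i<d$. If $d$ is finite, the
canonical map $\Ext^d_A(\Bbbk,A)\to H^d_{\fm}(A)$ is injective.
\end{lemma}

\begin{proof}
A finite-dimensional module $N$ is an iterated extension of shifts of
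$\Bbbk$, so $\Ext^i_A(N,A)=0$ for $i<d$. The choice $N=A/A_{\geq n}$ gives
the first claim. The choice $N=\fm/A_{\geq n}$ shows that
$\Ext^d_A(\Bbbk,A)\to\Ext^d_A(A/A_{\geq n},A)$ is injective for all
$n\geq1$. Now pass to the direct limit.
\end{proof}

\begin{lemma}
\label{lem1.3}
Let $T$ be AS regular of type $(d,\bfl)$.
\begin{enumerate}
\item[(1)] $\Torreg({}_T\Bbbk)=\bfl-d$, and $h_T(t)$ is a rational
function of degree $-\bfl$.
\item[(2)] $H^i_{\fm}(T)=0$ for $i\neq d$, and $H^d_{\fm}(T)$ has Hilbert
series $t^{-\bfl}h_T(t^{-1})$. In particular $\CMreg(T)=d-\bfl$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F$ be the minimal resolution of $\Bbbk$, which is finite. By
minimality $F^*$ has nonzero cohomology at its last nonzero term. So $F$
has length $d$, and $F^*$ is the minimal resolution of the right module
$\Bbbk(\bfl)$, with $F_i^*$ in homological position $d-i$. Hence
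$F_d\cong T(-\bfl)$, and the degree $j$ of any basis element of $F_i$
satisfies $-j\geq-\bfl+d-i$. It follows that $\Torreg(\Bbbk)=\bfl-d$ and
that the polynomial $1/h_T(t)=\sum_i(-1)^ih_{\Bbbk\otimes_TF_i}(t)$ has
degree $\bfl$.

(2) On finite-dimensional modules, $\Ext^i_T(-,T)$ vanishes for $i\neq d$,
while $\Ext^d_T(-,T)$ is exact and takes $\Bbbk(-j)$ to $\Bbbk(\bfl+j)$.
Apply this to the modules $T/T_{\geq n}$ and the surjections between them.
\end{proof}

\section{Artin--Schelter regularity}
\label{sec2}

In this section we prove the main theorem. The following lemma is the key
step.

\begin{lemma}
\label{lem2.1}
Suppose that $d=\depth A$ is finite and that the map $\varepsilon$ of
\eqref{E0.4.1} is injective. Then $A$ is AS regular.
\end{lemma}

\begin{proof}
Let $F$ be the minimal resolution of ${}_A\Bbbk$, with $F_{-1}=0$, and
consider the right module $C=\coker(F_{d-1}^*\to F_d^*)$. By the
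definition of depth,
\begin{equation}
\label{E2.1.1}\tag{E2.1.1}
0\to F_0^*\to F_1^*\to\cdots\to F_d^*\to C\to0
\end{equation}
is exact. It is thus a minimal free resolution of $C$, and its last term
is $F_0^*=A$. So
\begin{equation}
\label{E2.1.2}\tag{E2.1.2}
\dim\Tor^A_d(C,\Bbbk)=1,\qquad \Tor^A_i(C,\Bbbk)=0\quad\text{for }i>d.
\end{equation}

The module $E=\Ext^d_A(\Bbbk,A)$ is a nonzero submodule of $C$. By
minimality of $F$,
$$C/C\fm=F_d^*/F_d^*\fm=\Hom_A(F_d,\Bbbk)=\Ext^d_A(\Bbbk,\Bbbk),$$
and $\varepsilon$ is the composite $E\hookrightarrow C\to C/C\fm$. The
module $C/C\fm$ is a direct sum of shifts of $\Bbbk$. As $\varepsilon$ is
injective, $E$ is such a sum too, and $\varepsilon$ has an $A$-linear left
inverse. Therefore $E\hookrightarrow C$ splits, and some $\Bbbk(\bfl)$ is
a direct summand of $C$.

Now \eqref{E2.1.2} gives $\Tor^A_i(\Bbbk,\Bbbk)=0$ for $i>d$ and
$\dim\Tor^A_d(\Bbbk,\Bbbk)\leq1$. In other words $\gldim A\leq d$, and
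$F_d$ has rank at most one. So $\dim C/C\fm\leq1$, and by Nakayama's lemma
$C$ equals its summand $\Bbbk(\bfl)$.

Consequently $\Ext^i_A({}_A\Bbbk,A)$ is $\Bbbk(\bfl)$ for $i=d$ and zero
otherwise. The same holds for $\Bbbk_A$, because \eqref{E2.1.1} is now a
free resolution of $\Bbbk(\bfl)_A$ whose dual is $F$. Since
$\gldim A\leq d$, the injective dimension of $A$ is $d$ on both sides.
The Gelfand--Kirillov dimension is finite by Theorem~\ref{thm1.1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm0.4}]
(a) $\Rightarrow$ (b): This is contained in Lemma~\ref{lem1.3}.

(b) $\Rightarrow$ (c): Since $\CMreg(A)$ is finite, some $H^i_{\fm}(A)$ is
nonzero. So $d=\depth A$ is finite by Lemma~\ref{lem1.2}. As
$\Ext^d_A(\Bbbk,A)\neq0$, the number $t^A_d$ is an integer, and
\begin{equation}
\label{E2.1.3}\tag{E2.1.3}
\deg H^d_{\fm}(A)+t^A_d=\bigl(\deg H^d_{\fm}(A)+d\bigr)+\bigl(t^A_d-d\bigr)
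\leq\ASreg(A)=0.
\end{equation}

(c) $\Rightarrow$ (a): Consider the exact sequence
$$\Ext^d_A(\Bbbk,\fm)\longrightarrow\Ext^d_A(\Bbbk,A)
\xrightarrow{\ \varepsilon\ }\Ext^d_A(\Bbbk,\Bbbk).$$
The first term lies in degrees $>-t^A_d$ by \eqref{E1.0.1}. The second
embeds in $H^d_{\fm}(A)$ by Lemma~\ref{lem1.2}, so by (c) it lies in
degrees $\leq-t^A_d$. Hence $\varepsilon$ is injective, and
Lemma~\ref{lem2.1} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor0.5}]
If $A$ is AS regular, take $\xi=1$. Conversely, let $\ASreg_\xi(A)=0$.
Then some $H^i_{\fm}(A)$ is nonzero, so $d=\depth A$ is finite. Adding and
subtracting $\xi d$ instead of $d$ in \eqref{E2.1.3} gives condition (c)
of Theorem~\ref{thm0.4}.
\end{proof}

\section{Concavity and Hilbert series}
\label{sec3}

In this section $B\to A$ is a finite map and $\fn=B_{\geq1}$. We show that
the degree count just made can be carried out over $B$. The isomorphism in
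the next lemma is due to Artin and Zhang \cite[Theorem 8.3]{AZ}. We give a
proof in order to record its compatibility with restriction.

\begin{lemma}
\label{lem3.1}
For every $A$-module $M$ there are natural isomorphisms
$H^i_{\fm}(M)\cong H^i_{\fn}(M)$. The canonical map
$\Ext^i_A(\Bbbk,M)\to H^i_{\fm}(M)$ factors through the restriction map
$\Ext^i_A(\Bbbk,M)\to\Ext^i_B(\Bbbk,M)$.
\end{lemma}

\begin{proof}
If $A_B$ is generated in degrees $\leq e$, then
$A_{\geq n+e}\subseteq AB_{\geq n}\subseteq A_{\geq n}$. So
$H^0_{\fm}=H^0_{\fn}$ on $A$-modules. For a graded injective $A$-module
$I$, adjunction gives
$$\Ext^i_B(B/B_{\geq n},I)\cong
\Hom_A\bigl(\Tor^B_i(A,B/B_{\geq n}),I\bigr).$$
Let $i>0$. The Tor group is finite-dimensional, as one sees by resolving
$A_B$. It lies in degrees $\geq n$, as one sees by resolving
$B/B_{\geq n}$. Hence the transition map between the $n$th and the $n'$th
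Tor group is zero for $n'\gg n$, and $H^i_{\fn}(I)=0$.

Thus $H^\bullet_{\fn}$ is a universal $\delta$-functor on $A$-modules,
which gives the isomorphisms. We now have two morphisms of
$\delta$-functors $\Ext^\bullet_A(\Bbbk,-)\to H^\bullet_{\fn}$, one
through $H^\bullet_{\fm}$ and one through $\Ext^\bullet_B(\Bbbk,-)$. They
agree for $i=0$, hence for all $i$.
\end{proof}

\begin{proposition}
\label{pro3.2}
If $A$ has finite depth, then $\CMreg(A)+\Torreg({}_B\Bbbk)\geq0$, and
equality implies that $A$ is AS regular.
\end{proposition}

\begin{proof}
Let $d=\depth A$, $E=\Ext^d_A(\Bbbk,A)$, and consider the commutative
square
$$\begin{CD}
E @>\varepsilon>> \Ext^d_A(\Bbbk,\Bbbk)\\
@V\rho VV @VVV\\
\Ext^d_B(\Bbbk,A) @>\varepsilon'>> \Ext^d_B(\Bbbk,\Bbbk)
\end{CD}$$
whose vertical maps are restrictions. By Lemmas~\ref{lem1.2} and
\ref{lem3.1}, $\rho$ is injective. So $t^B_d$ is an integer, and by
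\eqref{E1.0.1} over $B$ the nonzero space $E$ lies in degrees
$\geq-t^B_d$. Together with Lemma~\ref{lem1.2} this gives
$$0\leq\deg E+t^B_d\leq\CMreg(A)+\Torreg({}_B\Bbbk).$$
If the right side is zero, then $E$ is concentrated in degree $-t^B_d$.
The kernel of $\varepsilon'$ is the image of $\Ext^d_B(\Bbbk,\fm)$, which
lies in degrees $>-t^B_d$ by \eqref{E1.0.1}. Hence $\varepsilon'\rho$ is
injective, and so is $\varepsilon$. Now apply Lemma~\ref{lem2.1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm0.6}]
By Lemma~\ref{lem1.3}, $c_-(A)$ is the infimum of the numbers
$\CMreg(A)+\Torreg({}_T\Bbbk)$ over the finite maps $T\to A$ with $T$ AS
regular. By Proposition~\ref{pro3.2} these numbers lie in
$\mathbb N\cup\{\infty\}$, and if one of them is zero then $A$ is AS
regular. Conversely, if $A$ is AS regular, the identity map gives the
value zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm0.7}]
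We first check the known formula
\begin{equation}
\label{E3.2.1}\tag{E3.2.1}
\CMreg(A)=s+\deg h_A(t),
\end{equation}
which is also used in \cite{KWZ1}. Take $B=T$, of type $(g,\bfl)$. Let $P$
be the minimal resolution of ${}_TA$, which is finite, and set
$q(t)=\sum_i(-1)^ih_{\Bbbk\otimes_TP_i}(t)$. Then $h_A=qh_T$, so
$\deg h_A=\deg q-\bfl$ by Lemma~\ref{lem1.3}(1).

By Lemma~\ref{lem1.3}(2) and induction on projective dimension,
$\sum_i(-1)^ih_{H^i_{\fn}(M)}(t)$ is a well-defined element of
$\mathbb Z((t^{-1}))$ for every finitely generated $T$-module $M$. It is
additive on exact sequences. Computing it for $M=A$ by means of $P$, and
using Lemma~\ref{lem3.1}, we find
$$(-1)^sh_{H^s_{\fm}(A)}(t)=(-1)^gq(t)\,t^{-\bfl}h_T(t^{-1}).$$
Comparing the highest powers of $t$ gives $\deg H^s_{\fm}(A)=\deg q-\bfl$.
This proves \eqref{E3.2.1}.

By Lemma~\ref{lem1.2}, $A$ has finite depth. Since
$\Torreg({}_T\Bbbk)=0$, Proposition~\ref{pro3.2} says that
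$\CMreg(A)\geq0$ and that $A$ is AS regular if $\CMreg(A)=0$. Conversely,
if $A$ is AS regular, then Lemma~\ref{lem1.3} gives
$$0\leq\Torreg({}_A\Bbbk)=-\CMreg(A)\leq0,$$
so $A$ is Koszul and $\CMreg(A)=0$. The theorem now follows from
\eqref{E3.2.1}.
\end{proof}

\section{An equality of regularities}
\label{sec4}

This section is independent of Sections~\ref{sec2} and \ref{sec3}.

\begin{proof}[Proof of Theorem~\ref{thm0.8}]
Put $c=\CMreg(A)$ and $r=\Torreg(X)$. Replace $X$ by its minimal
resolution $F$, a bounded cochain complex of free modules of finite rank,
and fix homogeneous bases. Say that a basis element of $F^p$ of degree $a$
has {\it weight} $a+p$. By minimality, $r$ is the largest weight.

A bounded complex of free modules of finite rank is an iterated extension
of the complexes $A(-a)[-p]$ given by its basis elements, and
$\CMreg(A(-a)[-p])=c+a+p$. So any such complex with all weights $\leq r$
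has $\CMreg\leq c+r$. In particular $\CMreg(F)\leq c+r$.

Among the basis elements of weight $r$, choose $e\in F^p$ with $p$ as
small as possible, and let $a=r-p$ be its degree. The basis elements of
$F^{p-1}$ have weight at most $r-1$, hence degree at most $a$. Their images
lie in $\fm F^p$, so for degree reasons they have zero $e$-coordinate.
Thus the $e$-coordinate defines a surjective map of complexes
$F\to L:=A(-a)[-p]$. Its kernel $K$ is spanned by the other basis
elements, so $\CMreg(K)\leq c+r$.

Choose $i,j$ with $i+j=c+r$ and $H^i_{\fm}(L)_j\neq0$. In the exact
sequence
$$H^i_{\fm}(F)_j\longrightarrow H^i_{\fm}(L)_j\longrightarrow
H^{i+1}_{\fm}(K)_j$$
the last term is zero. Hence $H^i_{\fm}(F)_j\neq0$, and
$\CMreg(F)\geq c+r$.
\end{proof}

\section{Examples and remarks}
\label{sec5}

The following examples mark the limits of the statements above.

\begin{example}
\label{ex5.1}
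Let $x$ and $y$ have degree one.
\begin{enumerate}
\item[(1)] The algebra $A=\Bbbk[x,y]/(x,y)^2$ is Koszul with
$\CMreg(A)=1$, so $\ASreg(A)=1$. Here $d=0$, the space
$\Hom_A(\Bbbk,A)=\fm$ is two-dimensional, and $\varepsilon=0$. So the
smallest positive value of $\ASreg$ does not even force $A$ to be
Gorenstein; compare \cite[Remark 5.7(2)]{KWZ1}.
\item[(2)] One has $\ASreg_\xi(\Bbbk[x])=\max\{0,\xi-1\}$. So ``some''
cannot be replaced by ``every'' in Corollary~\ref{cor0.5}; see also
\cite[Remark 2.6]{KWZ2}.
\item[(3)] For $B=\Bbbk[x^2]\subset A=\Bbbk[x]$ one has
$\CMreg(A)+\Torreg({}_B\Bbbk)=1$. So the inequality in
Proposition~\ref{pro3.2} can be strict when $A$ is AS regular.
\end{enumerate}
\end{example}

\begin{remark}
\label{rem5.2}
Several devices in the proofs have earlier sources.
\begin{enumerate}
\item[(1)] For $d\geq1$, the module $C$ in Lemma~\ref{lem2.1} is the
Auslander transpose of the $(d-1)$st syzygy of $\Bbbk$. Transposes of
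syzygies of the residue field are a familiar tool in commutative algebra;
see for instance \cite{Ot}. A map similar to $\varepsilon$ is known in
rational homotopy theory as the evaluation map \cite{FHT}. Comparing the
resolution of $\Bbbk$ with its dual is standard for algebras already known
to be AS regular \cite[Proposition 3.1]{StZ}.
\item[(2)] Theorem~\ref{thm0.8} was announced in
\cite[Proposition 5.6]{DW}. Commutative versions are due to R\"omer
\cite[Theorem 4.2]{Rom} and Nguyen \cite{Ng}, and weighted versions appear
in \cite{KWZ2,WY}. Projection onto one basis element occurs in one case of
the inductive proof of \cite[Theorem 2.8]{KWZ1}. Our extremal choice of
that element, which removes the induction and the cases, is in the spirit
of the extremal Betti numbers of \cite{BCP}.
\end{enumerate}
\end{remark}

\end{document}
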